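\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\blk}[1]{\textsc{#1}}

\title{Hardness of Hamiltonicity in Grid Graphs\\ with Small, Distant, or No Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Hamiltonicity is ASP-complete in $N$-vertex grid graphs whose holes are single lattice points at pairwise distance at least $N^\delta$, for any constant $\delta<1/3$. It is also ASP-complete in $N$-vertex rectangles with at most $N^\varepsilon$ vertices deleted, for any $\varepsilon>0$. We strengthen the MIT Hardness Group's theorem on maximum-degree-3 grid graphs, directed or undirected, by showing that it holds even when all holes have bounded size. Finally, we remove the holes altogether. Hamiltonicity is then known to be decidable in polynomial time, but we prove that counting Hamiltonian cycles is \#P-complete, even when the rows of the graph form a staircase. The common tool is a counting argument that makes large solid regions rigid.
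\end{abstract}

\section{Introduction}

A \defn{grid graph} is a finite induced subgraph of the square lattice. Hamiltonicity is NP-complete in grid graphs \cite{IPS}, and it stays so for maximum degree~3 \cite{PV} and for thin and for polygonal grid graphs \cite{Arkin,DRgrid}. Counting Hamiltonian paths and cycles in grids has been studied as well \cite{LOT,She}.

An NP search problem is \defn{ASP-complete} \cite{YS} if every NP search problem reduces to it in polynomial time, together with a polynomial-time bijection between solutions. For such a problem, counting solutions is \#P-complete, and deciding whether there is a solution beyond $k$ given ones is NP-complete. The MIT Hardness Group \cite{MIT} proved that Hamiltonicity is ASP-complete in maximum-degree-3 grid graphs, directed or undirected, and in maximum-degree-3 spanning subgraphs of rectangles. Later work has applied their theorems to puzzles \cite{Api} and developed analogues for cycle covers \cite{ST}.

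These reductions control the cycle with missing vertices or edges. In a grid graph of maximum degree~3, every vertex is next to a missing point. Graphs with few missing points behave quite differently. Hamiltonicity is easy in rectangles \cite{IPS}, and Umans and Lenhart \cite{UL} gave a polynomial-time algorithm for all \defn{solid} grid graphs, those without holes. Sheffield \cite{She} extended this to a bounded number of holes. Recent papers treat rectangles with two faulty vertices \cite{Xie} or with holes of one special shape \cite{CX}. How close to a solid graph does the hardness reach?

\subsection{Our Results}

We show that ASP-completeness survives when the holes are as small as possible and polynomially far apart (Theorem~\ref{thm:pin}). Here a \defn{pinhole} is a hole consisting of one missing lattice point, and $N$ is the number of vertices. We know of no earlier proof even of NP-hardness for such graphs. The same reduction shows that deleting $N^\varepsilon$ vertices from an undirected rectangle is enough for ASP-completeness (Corollary~\ref{cor:rect}).

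Distant pinholes cannot be combined with maximum degree~3, because the problem then becomes easy (Observation~\ref{obs:easy}). However, we can keep the degree bound while making every hole bounded in size and all but $N^\varepsilon$ of them pinholes (Theorem~\ref{thm:deg3}). This directly strengthens the main theorem of \cite{MIT}, in both its directed and undirected forms.

In solid grid graphs, ASP-completeness is impossible unless $\mathrm P=\mathrm{NP}$. Its consequence for counting nevertheless holds: counting Hamiltonian cycles is \#P-complete under Turing reductions, even in staircase shapes (Theorem~\ref{thm:solid}). We prove this by expressing the permanent of any monotone matrix as such a count, and then applying a recent hardness theorem of Liu and Meng \cite{LM}. Table~\ref{tbl:results} lists the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
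\hline
\textbf{Grid graphs} & \textbf{Finding a cycle} & \textbf{Counting cycles}\\\hline
Max-degree-3 & ASP-complete \cite{MIT} & \#P-complete \cite{MIT}\\
Max-degree-3, bounded-size holes & \textbf{ASP-complete} [\S\ref{sec:deg3}] & \textbf{\#P-complete}\\
Rectangle minus $N^\varepsilon$ vertices & \textbf{ASP-complete} [\S\ref{sec:pin}] & \textbf{\#P-complete}\\
Only pinholes, $N^\delta$ apart ($\delta<1/3$) & \textbf{ASP-complete} [\S\ref{sec:pin}] & \textbf{\#P-complete}\\
Solid, or even staircase & P \cite{UL} & \textbf{\#P-complete} [\S\ref{sec:solid}]\\\hline
\end{tabular}
\caption{Hamiltonian cycles in grid graphs. Bold entries are proved here.}
\label{tbl:results}
\end{table}

Our method replaces locally forced edges by edges forced through a count of the two color classes. The bookkeeping in Section~\ref{sec:connections} is a form of the known correspondence between fully packed loops, square ice, and monotone triangles \cite{Propp}, and of the height functions used for 2-factors in \cite{She}. The cups and caps are those of Temperley--Lieb diagrams. Merging cycles along a tree is also a familiar idea \cite{UL,TRVB}. Our contribution is the gadgets of Section~\ref{sec:blocks} and the reductions built from them.

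\section{Connections Between 2-Factors and Curves}
\label{sec:connections}

A \defn{2-factor} is a spanning subgraph with all degrees equal to~2. In this section, $G$ is a grid graph obtained by choosing an interval of lattice points, called a \defn{row}, at each of several consecutive heights, and then \defn{deleting} some pairwise nonadjacent points from the rows.

Call $(x,y)$ \defn{high} if $x+y$ is odd and \defn{low} otherwise. A vertical lattice edge is \defn{standard} if its lower end is high. Fix a set $F$ of edges of $G$. A lattice edge is \defn{used} if it is in $F$; in particular, edges outside $G$ are unused.

\begin{definition}
A vertical lattice edge is a \defn{defect} if it is standard and unused, or nonstandard and used. A defect is \defn{free} if it is an edge of $G$. A horizontal lattice edge has \defn{state} $\sR$ if it is used and its left end is low, or if it is unused and its left end is high. Otherwise it has state $\sL$.
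\end{definition}

The two horizontal edges just outside a row are unused, so their states do not depend on $F$. The left one is $\sR$ exactly when the row begins with a low point. The right one is $\sR$ exactly when the row ends with a high point. This pair of states is the \defn{type} of the row.

We \defn{mark} a vertex with $+$ if the lattice edge below it is a defect, and with $-$ if the lattice edge above it is a defect. We mark a deleted point with $+$ if it is high and with $-$ if it is low. Marks that do not come from free defects are \defn{pinned}. Apart from deleted points, they occur exactly at low vertices with no lower neighbor ($+$) and at high vertices with no upper neighbor ($-$).

\begin{lemma}\label{lem:rows}
The 2-factors of $G$ are in bijection with the choices of free defects that satisfy the following rule in every row. After a $+$ and a $-$ on the same vertex are cancelled, the marks, read from left to right, lead from the first state of the row's type to the second. Here each $+$ must change $\sL$ to $\sR$, and each $-$ must change $\sR$ to $\sL$.
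\end{lemma}
\begin{proof}
Write $\sR=1$ and $\sL=0$. At a vertex, let $\lambda$ and $\rho$ be the states of the left and right edges. Let $\beta$ and $\alpha$ be the indicators of defects below and above. The degree in $F$ is $(1-\lambda)+\rho+(1-\beta)+\alpha$ at a low vertex, and $\lambda+(1-\rho)+\beta+(1-\alpha)$ at a high vertex. In both cases it equals 2 exactly when $\rho-\lambda=\beta-\alpha$. At a deleted point, the two horizontal edges are unused exactly when their states are $\sL,\sR$ (for a high point) or $\sR,\sL$ (for a low point).

So every 2-factor obeys the rule. Conversely, the free defects determine the vertical edges. If they obey the rule, then they determine all states, and hence all horizontal edges, and every degree is~2.
\end{proof}

\begin{corollary}\label{cor:count}
In a 2-factor, the number of $+$ marks minus the number of $-$ marks is $1$ in a row of type $\sL\sR$, is $-1$ in a row of type $\sR\sL$, and is $0$ in any other row. Hence the number of free defects just above a row is determined by the number just below it.
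\end{corollary}

To read off the connectivity of a 2-factor, raise every high vertex by $1/4$ and lower every low vertex by $1/4$. The drawing remains plane, and the 2-factor becomes a system of closed curves with no horizontal pieces. A high vertex has only one edge leading up, and a low vertex has only one edge leading down. So the local maxima, or \defn{caps}, are exactly the high vertices whose upper edge is unused. The local minima, or \defn{cups}, are exactly the low vertices whose lower edge is unused. We call the monotone pieces between them \defn{strands}. A strand that enters an unmarked part of a row from below leaves it one column to the right in state $\sR$, and one column to the left in state $\sL$.

A nonstandard free defect creates no cap or cup. A standard free defect creates a cap with a cup directly above it, replacing two neighboring strands $)\,($ by $\asymp$. We call this replacement a \defn{saddle} on the \defn{gap} between the two strands. It does not change the number of strands.

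\begin{lemma}\label{lem:tree}
Let $D$ be a system of disjoint closed curves, and perform saddles at disjoint places. Let $K$ be the multigraph with a node for each curve of $D$ and, for each saddle, an edge joining the curves on its two sides. If the result is a single curve, then $K$ is connected. If $K$ is a tree, then the result is a single curve.
\end{lemma}
\begin{proof}
No saddle joins pieces of curves from different components of $K$. If $K$ is a tree and we perform the saddles one at a time, then each acts on two different curves and merges them.
\end{proof}

\section{Blocks}
\label{sec:blocks}

We build graphs by stacking \defn{blocks}. A block has an even number of rows, numbered from~0, with row~0 at an even height. It has \defn{input} $[\ell,r]$ if the low vertices of row~0 are in columns $\ell,\ell+2,\dots,r$. Its \defn{output} records the high vertices of its last row in the same way. The output of each block must equal the input of the next.

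A stack starts with the row $[0,2]$ at height $-1$, which has output $[0,2]$. It ends, once the output has the form $[\ell,\ell+2]$, with the row $[\ell,\ell+2]$. The starting row has type $\sL\sR$ and one pinned $+$. It is therefore a cup with no free defect above it. We will see that every block with no free defect below it has none above it. By induction, exactly the standard edges are used between consecutive blocks, and the ending row is a cap. So we may analyze each block separately. A \defn{solution} of a block is a choice of free defects obeying Lemma~\ref{lem:rows} in its rows, with none below row~0.

\begin{lemma}\label{lem:blocks}
Each of the following blocks with input $[\ell,r]$ has exactly one solution. That solution has no free defects and has the stated effect. Here $x$ is odd, with $\ell-1\le x\le r+1$ for \blk{Cup} and $\ell<x<r$ for \blk{Cap}. The blocks \blk{Cap} and \blk{Drop} need at least four incoming strands.
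\begin{center}\small
\begin{tabular}{lllll}
Block & Row 0 & Row 1 & Output & Effect\\\hline
\blk{Wait} & $[\ell,r+1]$ & $[\ell,r+1]$ & $[\ell,r]$ & none\\
\blk{Cup} & $[\ell-1,r+1]\setminus\{x\}$ & $[\ell-2,r+2]$ & $[\ell-2,r+2]$ & cup in column $x$\\
\blk{Cap} & $[\ell,r]$ & $[\ell+1,r-1]\setminus\{x\}$ & $[\ell+2,r-2]$ & cap in column $x$\\
\blk{Add} & $[\ell,r+1]$ & $[\ell,r+4]$ & $[\ell,r+4]$ & cup at the far right\\
\blk{Drop} & $[\ell,r]$ & $[\ell+3,r]$ & $[\ell+4,r]$ & cap at the far left
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
In \blk{Wait}, the types are $\sR\sR$ and $\sL\sL$, with no pinned marks. In \blk{Cup}, both rows have type $\sL\sR$ and a pinned $+$ at $x$. In \blk{Cap}, both have type $\sR\sL$ and a pinned $-$ at $x$. In \blk{Add}, row~0 is an unmarked $\sR\sR$ row, and row~1 has type $\sL\sR$ and a pinned $+$ at $r+3$. In \blk{Drop}, row~0 has type $\sR\sL$ and a pinned $-$ at $\ell+1$, and row~1 is an unmarked $\sR\sR$ row. In each case Corollary~\ref{cor:count} excludes free defects, and the pinned marks obey Lemma~\ref{lem:rows}.
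\end{proof}

The block \blk{Choose} has two rows $[\ell,r]$ and output $[\ell,r]$.

\begin{lemma}\label{lem:choose}
For each gap between incoming strands, \blk{Choose} has exactly one solution that performs a saddle on that gap. Its other solutions have no effect. No solution has a free defect above the block.
\end{lemma}
\begin{proof}
The types are $\sR\sL$ and $\sL\sR$, with no pinned marks. So there is one free defect between the rows, in any column $z\in[\ell,r]$, and none above. It is standard exactly when $z$ is odd. In that case it is a saddle on the strands entering at $z-1$ and $z+1$.
\end{proof}

Our main gadget couples several choices by making them lie on the same side of a deleted point. Let $m\ge4$ be even. Translate so that \defn{strand $i$} enters in column $2i$, and suppose the input $[\ell,r]$ includes strands $-m-2,\dots,m+2$. The block \blk{Switch} has six rows. Row $y$ is $[\ell+y,r-y]$ for $0\le y\le4$, and row~5 is $[\ell+4,r-4]$. We delete the four points
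\[(0,2),\qquad(-2m,4),\qquad(m+1,4),\qquad(2m,4).\]
The output is $[\ell+4,r-4]$. See Figure~\ref{fig:switch}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42]
\foreach \y/\w in {0/13,1/12,2/11,3/10,4/10}{
  \foreach \x in {-\w,...,\w}{\draw[gray] (\x,\y)--(\x,\y+1);}}
\foreach \y/\w in {0/14,1/13,2/12,3/11,4/10,5/10}{
  \draw[gray] (-\w,\y)--(\w,\y);
  \foreach \x in {-\w,...,\w}{\fill (\x,\y) circle (.12);}}
\foreach \x in {-14,-12,...,14}{\draw[thick] (\x,0)--(\x,-.7);}
\foreach \x in {-10,-8,...,10}{\draw[thick] (\x,5)--(\x,5.7);}
\foreach \x/\y in {0/2,-8/4,5/4,8/4}{
  \fill[white] (\x,\y) circle (.86); \node at (\x,\y) {$\times$};}
\end{tikzpicture}
\caption{A \blk{Switch} with $m=4$. Crosses are deleted points.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:switch}
Every solution of \blk{Switch} has no free defect above the block and is of one of two kinds.
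\begin{itemize}
\item A \defn{left} solution performs at most three saddles on gaps between strands $-m-1,\dots,0$, and then caps the pair $(0,1)$.
\item A \defn{right} solution performs at most three saddles on gaps between strands $0,\dots,m+1$, and then caps the pair $(-1,0)$.
\end{itemize}
Both kinds then cap the pairs $(-m-2,-m-1)$ and $(m+1,m+2)$, and create a cup in column $m+1$. On each side, the solutions with three saddles are in bijection with the sets of three distinct gaps on that side.
\end{lemma}
\begin{proof}
Apply Corollary~\ref{cor:count} to the rows from bottom to top. There is exactly one free defect above each of rows $0,1,2$, say in columns $z_0,z_1,z_2$, and there are no others:
\begin{center}
\begin{tabular}{clll}
Row & Type & Pinned marks & Other marks\\\hline
0 & $\sR\sL$ & none & $-$ at $z_0$\\
1 & $\sR\sL$ & $-$ at $0$ & $+$ at $z_0$, \ $-$ at $z_1$\\
2 & $\sR\sL$ & $-$ at $0$ & $+$ at $z_1$, \ $-$ at $z_2$\\
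3 & $\sR\sL$ & $-$ at $\pm2m$ & $+$ at $z_2$\\
4 & $\sR\sL$ & $-$ at $\pm2m$, \ $+$ at $m+1$ & none\\
5 & $\sL\sR$ & $+$ at $m+1$ & none
\end{tabular}
\end{center}
We have $z_1\ne0$ because $(0,2)$ is deleted. In each of rows $1,2,3$, Lemma~\ref{lem:rows} says that the $+$ lies weakly between the two $-$ marks. The other rows impose no condition. So the solutions are the triples with $z_1\neq0$ and
\[-2m\le z_2\le z_1\le z_0\le0\qquad\text{or}\qquad0\le z_0\le z_1\le z_2\le2m.\]
Rows 0 to 3 and their marks are mirror symmetric near the center, so it suffices to treat the first case.

The defect at $z_y$ is standard exactly when $z_y=2i_y+y+1$ for an integer $i_y$. To the left of column $z_y$, rows $0,\dots,y$ are unmarked and in state $\sR$. So strand $i_y$ climbs diagonally to $(z_y,y)$, and the saddle is on the gap $(i_y,i_y+1)$. The inequalities give $-m-1\le i_y\le-1$, and $i_y\le-2$ when $y\ge1$. When all three defects are standard, the inequalities are equivalent to $-m-1\le i_2<i_1<i_0\le-1$. This is the claimed bijection.

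It remains to locate the pinned caps $(0,1)$ and $(\pm2m,3)$ and to note the pinned cup $(m+1,5)$; here the pairs denote lattice points. To the right of column~0, rows 0 and 1 are in state $\sL$. So the right arm of the central cap is strand~1, and its left arm is strand~0. The saddles at $z_1$ and $z_2$ involve only strands numbered at most $-1$, so we may slide them below this cap. Finally, strand $-m-2$ climbs diagonally to $(-2m,3)$, and strand $m+2$ climbs diagonally to $(2m,3)$. These two caps therefore join the stated pairs.
\end{proof}

\section{Hamiltonian Cycles in Grid Graphs}

\begin{definition}
A \defn{hole} of a grid graph is a bounded face containing at least one lattice point. Its \defn{size} is the number of lattice points it contains. A \defn{staircase} is a grid graph whose vertices form intervals $[a_y,b_y]$ at consecutive heights $y$, where both $a_y$ and $b_y$ are nondecreasing.
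\end{definition}

A missing point outside the interval of its row lies in the outer face, since a horizontal ray leads from it to infinity without meeting the graph. In particular, staircases are solid.

\subsection{Solid Grid Graphs}
\label{sec:solid}

An $n\times n$ zero-one matrix is \defn{monotone} if the ones in row $j$ form a nonempty interval $[a_j,b_j]$ of columns, where $a_j$ and $b_j$ are nondecreasing. Up to ordering, these are the biadjacency matrices of balanced bipartite permutation graphs (ignoring isolated vertices), and an ordering can be found in polynomial time \cite{SBS,DJM}.

\begin{theorem}[{\cite[Theorem 1.1(i)]{LM}}]\label{thm:LM}
Counting perfect matchings in bipartite permutation graphs, or equivalently computing the permanent of a monotone matrix, is \#P-complete under polynomial-time Turing reductions.
\end{theorem}

\begin{theorem}\label{thm:solid}
Given a monotone matrix $M$, we can construct in polynomial time a staircase with exactly $\operatorname{per}(M)$ Hamiltonian cycles. Hence counting Hamiltonian cycles in staircases, and so in solid grid graphs, is \#P-complete under Turing reductions.
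\end{theorem}
\begin{proof}
We draw curves $C_0,\dots,C_n$ side by side. The starting row opens $C_0$. Each \blk{Add} opens the next curve, and each \blk{Drop} closes the leftmost open curve. For $j=1,\dots,n$, do the following:
\begin{enumerate}
\item apply \blk{Add} until $C_{b_j}$ has been opened;
\item apply \blk{Drop} until $C_{a_j-1}$ is the leftmost open curve;
\item apply \blk{Choose}.
\end{enumerate}
Then open any remaining curves and close them all, using the ending row for the last. In these blocks and between them, neither end of a row moves left. So the graph is a staircase, and it has $O(n^2)$ vertices.

By monotonicity, the curves open at the $j$th \blk{Choose} are exactly $C_{a_j-1},\dots,C_{b_j}$. Each occupies two neighboring strands. By Lemma~\ref{lem:choose}, this block does nothing, or performs a saddle within one curve, or performs a saddle between $C_{c-1}$ and $C_c$ for some $c\in[a_j,b_j]$. Each such $c$ arises from exactly one solution.

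The multigraph $K$ of Lemma~\ref{lem:tree} has $n+1$ nodes and at most $n$ edges. So the 2-factor is a Hamiltonian cycle exactly when $K$ is the path $C_0C_1\cdots C_n$. This happens exactly when the blocks select a bijection $j\mapsto c\in[a_j,b_j]$, and there are $\operatorname{per}(M)$ such bijections. Membership in \#P is clear, so Theorem~\ref{thm:LM} completes the proof.
\end{proof}

\subsection{Grid Graphs with Distant Pinholes}
\label{sec:pin}

We reduce from the following problem, whose hardness rests on \cite{Bos,TRVB}.

\begin{theorem}[{\cite[Theorem 3.1]{MIT}}]\label{thm:source}
Finding Hamiltonian cycles is ASP-complete in plane digraphs in which every vertex has indegree 2 and outdegree 2, and the two incoming arcs are consecutive around the vertex.
\end{theorem}

\begin{theorem}\label{thm:pin}
For every constant $0<\delta<1/3$, finding Hamiltonian cycles is ASP-complete in $N$-vertex undirected grid graphs in which every hole is a pinhole and any two holes are at distance at least $N^\delta$.
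\end{theorem}
\begin{proof}
Take a digraph as in Theorem~\ref{thm:source}, with $n\ge2$ vertices. Split one vertex into a source $s$, which keeps the outgoing arcs, and a sink $t$, which keeps the incoming arcs. The resulting plane digraph $\Gamma$ has $n+1$ vertices and $2n$ arcs. Its Hamiltonian $s$--$t$ paths correspond bijectively to the original Hamiltonian cycles. We may assume that $\Gamma$ is connected, since otherwise we can output a fixed no-instance.

\medskip\noindent\textbf{The curves.}
Replace each vertex $v$ by a circle $O_v$. If $v\ne t$, draw a circle $A_v$ inside $O_v$ and a circle $A'_v$ inside $A_v$. If $v\ne s$, draw another nested pair $B_v,B'_v$ inside $O_v$, beside the first pair. On each arc $e$, draw a small circle $P_e$. This gives a system $D$ of $7n+1$ disjoint curves.

Extend each arc $e=uv$ to a \defn{probe} that starts inside $A'_u$, ends inside $B'_v$, and crosses
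\[A'_u,\ A_u,\ O_u,\ P_e,\ P_e,\ O_v,\ B_v,\ B'_v\]
in this order. The probes can be drawn disjointly because the incoming arcs at each vertex are consecutive.

Redraw this picture so that each probe is a short horizontal segment directed to the right, with $P_e$ a tiny circle on it. To do so, contract each probe together with $P_e$ to a point, and draw the resulting plane graph with polygonal edges. Then expand each point again, rerouting its twelve edge ends inside a small disk with $O(1)$ extra bends. After a perturbation, a sweep from bottom to top meets a sequence of $q=\operatorname{poly}(n)$ cups, caps, and probes, where $q\ge n$. The picture is connected, so there is at least one strand at every intermediate height.

\medskip\noindent\textbf{The grid graph.}
Let $d\ge\max(q,3)$ be an integer to be fixed later, and let $m\in\{d+1,d+2\}$ be even. Around each probe we add zigzags to $A'_u$ and $B'_v$. Just below the probe, insert $m/2$ cups side by side immediately to the left of the strand of $A'_u$. Likewise insert $(m-2)/2$ cups immediately to the left of the strand of $B'_v$. Number the strands so that those of $P_e$ are 0 and 1. Just above the probe, cap the pairs
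\[(-m-2,-m-1),\dots,(-4,-3)\qquad\text{and}\qquad(5,6),\dots,(m+1,m+2).\]
This changes $D$ only by an isotopy. At the height of the probe, the strands belong to the following curves:
\begin{center}
\begin{tabular}{c|ccccccc}
strand & $-m-3,\dots,-3$ & $-2$ & $-1$ & $0,1$ & $2$ & $3$ & $4,\dots,m+2$\\\hline
curve & $A'_u$ & $A_u$ & $O_u$ & $P_e$ & $O_v$ & $B_v$ & $B'_v$
\end{tabular}
\end{center}

Put a \blk{Switch} at each probe. It supplies the cap of $P_e$ and the two outermost caps just listed. It also creates an extra cup. We cancel this cup with a \blk{Cap} on its left arm and the strand to the left of that arm. Realize the first cup and the last cap by the starting and ending rows, and all other cups and caps by \blk{Cup} and \blk{Cap} blocks. Finally, insert $d$ \blk{Wait} blocks after every block. Call the resulting graph $G$.

Deleted points in different blocks are more than $d$ apart, and those within a \blk{Switch} are at least $m-1\ge d$ apart. If the eight points around a deleted point are all vertices, it forms a pinhole. Otherwise one of them lies outside its row, and the deleted point is in the outer face. So all holes are pinholes, at pairwise distance at least~$d$.

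There are $O(qd)$ blocks other than \blk{Wait}. Hence there are $O(qd^2)$ rows, each of length $O(d)$, and $N\le\kappa qd^3$ for an absolute constant $\kappa$. Taking $d\ge(\kappa q)^{\delta/(1-3\delta)}$ gives $N^\delta\le d$, with $d$ polynomial in~$n$.

\medskip\noindent\textbf{The bijection.}
A 2-factor of $G$ is a choice of one solution for each \blk{Switch}. Call an arc \defn{selected} if its \blk{Switch} has a right solution. A cap on $(-1,0)$ is isotopic to a saddle on $(-1,0)$ followed by a cap on $(0,1)$. So by Lemma~\ref{lem:switch}, every 2-factor is obtained from $D$ by saddles. An unselected arc contributes at most three saddles, and a selected arc contributes at most four. Apart from loops, the edges that $e=uv$ can contribute to the multigraph $K$ of Lemma~\ref{lem:tree} are
\begin{equation}\label{eq:edges}
\begin{array}{ll}
A'_uA_u,\quad A_uO_u,\quad O_uP_e & \text{if $e$ is unselected,}\\[2pt]
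O_uP_e\ \text{(always)},\quad P_eO_v,\quad O_vB_v,\quad B_vB'_v & \text{if $e$ is selected.}
\end{array}
\end{equation}

Suppose that the 2-factor is a Hamiltonian cycle, so that $K$ is connected. Since $B'_v$ is not isolated, each $v\ne s$ has a selected incoming arc. Since $A'_u$ is not isolated, each $u\ne t$ has an unselected outgoing arc, and so at most one selected outgoing arc. Thus the number of selected arcs is both at least $n$ and at most $n$. It follows that exactly one selected arc enters each $v\ne s$, and exactly one leaves each $u\ne t$.

Now $K$ has $7n+1$ nodes and at most $4n+3n$ edges. So $K$ is a tree, and every \blk{Switch} performs its maximum number of saddles, none of which gives a loop. These saddles use distinct gaps, so they are exactly those in \eqref{eq:edges}. By Lemma~\ref{lem:switch}, the set of selected arcs therefore determines the cycle. In $K$, the curves $A_v,A'_v,B_v,B'_v$ and the curves $P_e$ of unselected arcs lie on pendant paths. Removing them leaves the subdivision of the subgraph of $\Gamma$ formed by all vertices and the selected arcs. This subgraph is thus connected. Given its degrees, it is a Hamiltonian $s$--$t$ path.

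Conversely, given such a path, select its arcs, and take in each \blk{Switch} the unique solution with the saddles in \eqref{eq:edges}. Then $K$ is a tree, so the 2-factor is a Hamiltonian cycle. These two maps are inverse to each other and computable in polynomial time.
\end{proof}

\begin{corollary}\label{cor:rect}
For every $\varepsilon>0$, finding Hamiltonian cycles is ASP-complete in undirected grid graphs obtained from an $N$-vertex rectangle by deleting at most $N^\varepsilon$ vertices.
\end{corollary}
\begin{proof}
Use the graph above with, say, $\delta=1/4$. Every block in it preserves the midpoint $(\ell+r)/2$. So if $[\ell^*,r^*]$ is the widest output, every row lies within $[\ell^*,r^*+1]$. Let $\mu=\operatorname{poly}(n)$ be the number of points missing from the rectangle with these columns and the rows of $G$. Insert $\lceil\mu^{1/\varepsilon}\rceil$ more \blk{Wait} blocks at that output. They fill their rows of the rectangle completely, and by Lemma~\ref{lem:blocks} every Hamiltonian cycle extends through them uniquely.
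\end{proof}

\subsection{Max-Degree-3 Grid Graphs}
\label{sec:deg3}

Theorem~\ref{thm:pin} needs vertices of degree~4, unless $\mathrm P=\mathrm{NP}$.

\begin{observation}\label{obs:easy}
Hamiltonian cycles can be counted in polynomial time in max-degree-3 grid graphs whose holes are pinholes at pairwise distance at least~3.
\end{observation}
\begin{proof}
We may assume that the graph is connected. Every vertex has a missing neighbor. If a vertex $v$ is not on the outer face, its missing neighbor $p$ is a pinhole. Take a vertex $w$ adjacent to $v$ and diagonal to $p$. A missing neighbor of $w$ is at distance $\sqrt5$ from $p$, so it lies in the outer face. The graph is therefore 2-outerplanar. It has bounded treewidth \cite{Bod}, and standard dynamic programming applies.
\end{proof}

To keep the degree bound, we let the pinholes be dense. We use two results of \cite{MIT}. The first concerns Tree-Residue Vertex-Breaking (TRVB) \cite{TRVB}. To \defn{break} a vertex is to replace it by one leaf on each incident edge.
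\begin{enumerate}
\item[(a)] The following problem is ASP-complete \cite[Theorem 3.3]{MIT}. Given a plane multigraph whose degrees are 1 and 4, break a set of degree-4 vertices so as to leave a tree.
\item[(b)] There is a fixed piece of max-degree-3 grid graph from which eight forced paths leave, forming the sides of four bands, and which has exactly two local solutions. One joins the two sides of each band. The other joins each side to the nearest side of the next band. There is also a directed version, whose paths alternately enter and leave. See the proofs of \cite[Theorems 4.10 and 4.11]{MIT}; the undirected gadget is from \cite{TRVB}.
\end{enumerate}

\begin{theorem}\label{thm:deg3}
There is a constant $c$ such that, for every $\varepsilon>0$, finding Hamiltonian cycles is ASP-complete in $N$-vertex max-degree-3 grid graphs, directed or undirected, in which every hole has size at most $c$ and at most $N^\varepsilon$ holes are not pinholes.
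\end{theorem}
\begin{proof}
Take a connected instance of (a). Thicken its edges into bands, closing them off at the degree-1 vertices. At each degree-4 vertex, the two pairings in (b) correspond to breaking and not breaking that vertex. The boundary of a thickened plane graph is a single curve exactly when the graph is a tree. So solutions of (a) correspond bijectively to choices of pairings that give a single curve. As in Theorem~\ref{thm:pin}, sweep the picture to get a polynomially long sequence of cups, caps, and boxes. Each box stands for a degree-4 vertex, with four strands entering from below and four leaving above.

Realize the cups and caps as before, with a \blk{Wait} between any two events, and then \defn{stretch} the rows. That is, double all heights, add the midpoint of every standard edge of the graph as a new vertex, and add no other points. Midpoints at the same height are never adjacent, so they have degree~2. Every old vertex keeps at most one vertical edge. The result is thus a grid graph of maximum degree~3 in which all standard edges are forced and the nonstandard edges are gone. By Lemma~\ref{lem:blocks}, it has a unique solution, with the same curves as before. A deleted point now lies in the outer face or in a hole of size five, consisting of itself, three missing midpoints on one side, and one on the other. Every other hole is a single missing midpoint.

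For a box on the strands in columns $x,x+2,x+4,x+6$, we open a chamber. Continue the strands to the left of these, if there are any, through $h$ stretched rows of type $\sL\sL$, starting with $[\ell-1,x-2]$. Follow these by $h$ stretched rows of type $\sR\sR$. The strands move $h$ columns to the left and then return. Each of these rows is a path of even order in which every vertex has one forced vertical edge, so its horizontal edges are determined. Treat the strands on the right symmetrically.

The chamber between the two groups has $O(h^2)$ points and contains a square of side $\Omega(h)$. For a large enough constant $h$, we can place gadget (b) in this square and join its eight paths, in cyclic order, to the four strands below and the four above. We use induced paths that are adjacent neither to one another nor to the chamber walls. The holes inside a chamber then have size $O(h^2)$, which determines~$c$.

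All edges outside the gadgets are determined, so Hamiltonian cycles correspond bijectively to solutions of (a). For the directed case, use the directed gadget and orient the used edges outside the gadgets consistently along the boundaries of the bands. Orient the unused edges arbitrarily. The same bijection holds, since a directed Hamiltonian cycle is also an undirected 2-factor.

Finally, the number of holes that are not pinholes is polynomial in the size of the TRVB instance. Extra stretched \blk{Wait} blocks add only pinholes, and polynomially many of them make this number at most $N^\varepsilon$.
\end{proof}

\section{Applications and Open Questions}

By \cite{YS}, in each class of Theorem~\ref{thm:pin}, Corollary~\ref{cor:rect}, and Theorem~\ref{thm:deg3}, counting Hamiltonian cycles is \#P-complete. For every fixed $k\ge0$, it is also NP-complete to decide whether there is a Hamiltonian cycle beyond $k$ given ones.

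The puzzle Simple Loop asks for a loop through all unshaded cells of a rectangular board, and it is ASP-complete \cite{MIT}. By Corollary~\ref{cor:rect}, it remains so when only $N^\varepsilon$ of the $N$ cells are shaded.

We leave three questions open. Does Theorem~\ref{thm:pin} hold for some $\delta\ge1/3$? Can the constant $c$ in Theorem~\ref{thm:deg3} be~1? Is Hamiltonicity NP-hard in rectangles when all deleted vertices, including those on the boundary, are far apart?

\begin{thebibliography}{99}\small
\bibitem{Api} P. Apinyanon. Ice Walk is ASP-complete. arXiv:2607.22224, 2026.
\bibitem{Arkin} E. M. Arkin, S. P. Fekete, K. Islam, H. Meijer, J. S. B. Mitchell, Y. N\'u\~nez-Rodr\'iguez, V. Polishchuk, D. Rappaport, and H. Xiao. Not being (super)thin or solid is hard: A study of grid Hamiltonicity. \emph{Comput. Geom.} 42:582--605, 2009.
\bibitem{Bod} H. L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.} 209:1--45, 1998.
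\bibitem{Bos} J. Bosboom et al. Edge matching with inequalities, triangles, unknown shape, and two players. \emph{J. Inf. Process.} 28, 2020.
\bibitem{CX} C. Chen and D. Xu. Hamiltonian cycle construction in rectangular grid graphs with three-stacked triangular holes. arXiv:2611.00364, 2026.
\bibitem{DRgrid} E. D. Demaine and M. Rudoy. Hamiltonicity is hard in thin or polygonal grid graphs, but easy in thin polygonal grid graphs. arXiv:1706.10046, 2017.
\bibitem{TRVB} E. D. Demaine and M. Rudoy. Tree-Residue Vertex-Breaking: a new tool for proving hardness. \emph{SWAT}, 2018.
\bibitem{DJM} M. Dyer, M. Jerrum, and H. M\"uller. On the switch Markov chain for perfect matchings. \emph{J. ACM} 64, 2017.
\bibitem{IPS} A. Itai, C. H. Papadimitriou, and J. L. Szwarcfiter. Hamilton paths in grid graphs. \emph{SIAM J. Comput.} 11:676--686, 1982.
\bibitem{LOT} M. Li\'skiewicz, M. Ogihara, and S. Toda. The complexity of counting self-avoiding walks in subgraphs of two-dimensional grids and hypercubes. \emph{Theoret. Comput. Sci.} 304:129--156, 2003.
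\bibitem{LM} C. Liu and B. Meng. Hidden circuits and exact counting in ordered graphs. arXiv:2609.18132, 2026.
\bibitem{MIT} MIT Hardness Group, J. Brunner, L. Chung, E. D. Demaine, J. Diomidova, D. Hendrickson, and A. Tockman. ASP-completeness of Hamiltonicity in grid graphs, with applications to loop puzzles. arXiv:2405.08377, 2024. Theorem numbers refer to the arXiv version.
\bibitem{PV} C. H. Papadimitriou and U. V. Vazirani. On two geometric problems related to the travelling salesman problem. \emph{J. Algorithms} 5:231--246, 1984.
\bibitem{Propp} J. Propp. The many faces of alternating-sign matrices. \emph{DMTCS Proceedings} AA, 2001.
\bibitem{She} S. Sheffield. Computing and sampling restricted vertex degree subgraphs and Hamiltonian cycles. arXiv:math/0008231, 2000.
\bibitem{SBS} J. Spinrad, A. Brandst\"adt, and L. Stewart. Bipartite permutation graphs. \emph{Discrete Appl. Math.} 18:279--292, 1987.
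\bibitem{ST} K. Susukita and J. Teruyama. Mixed cycle cover problem with required-edge constraints. arXiv:2603.03098, 2026.
\bibitem{UL} C. Umans and W. Lenhart. Hamiltonian cycles in solid grid graphs. \emph{FOCS}, 496--505, 1997.
\bibitem{Xie} Y. Xie. The Hamiltonian properties of rectangular meshes with at most two faulty nodes. arXiv:2501.11832, 2025.
\bibitem{YS} T. Yato and T. Seta. Complexity and completeness of finding another solution and its application to puzzles. \emph{IEICE Trans. Fundamentals} E86-A:1052--1060, 2003.
\end{thebibliography}

\end{document}
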